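\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Optimal constants for $s$-decomposable lattices]{Relatively $s$-decomposable Banach lattices and optimal constants in upper and lower estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astashkin and Nilsson characterized relatively $s$-decomposable Banach lattices $X,Y$ by a lower $q$-estimate for $X$ and an upper $p$-estimate for $Y$, where $1/p=1/q+1/s$. We prove a sharp quantitative form of this theorem, with no assumption on the dimensions or the indices of the lattices. If the decomposability constant $D_s$ is at least $8^{1-1/s}$, then $p$ and $q$ can be chosen so that both estimates hold with the constant $D_s$ itself. The least product $F_s$ of the two constants is then at most $D_s^2$, and this bound is best possible. For all values of $D_s$ we have $F_s\le D_s^2+1$.

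Some threshold is necessary: the inequality $F_s\le D_s^2$, as stated by Astashkin and Nilsson, fails at $D_s=1$ for every $1<s<\infty$. The proofs rest on an inequality for pairs of monotone set functions and do not use Krivine's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The problem studied here comes from the interpolation theory of operators (see \cite{BK} for background). For a Banach couple $\vec X=(X_0,X_1)$ let
\[
K(t,x;\vec X)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:\ x=x_0+x_1\},\qquad t>0.
\]
Couples $\vec X$ and $\vec Y$ have the \emph{relative Calder\'on--Mityagin property} if the inequality $K(\cdot,y;\vec Y)\le K(\cdot,x;\vec X)$ forces $y$ to be the image of $x$ under a bounded linear operator from $\vec X$ to $\vec Y$. A weaker property asks for such an operator only when $K(t,y;\vec Y)\le w(t)K(t,x;\vec X)$ with $w\in L_s(dt/t)$. For couples of function lattices, Cwikel \cite{Cw} derived these properties from a condition on the pairs $X_i,Y_i$, called \emph{relative $s$-decomposability}. For lattices $X$ and $Y$ it requires that
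\begin{equation}\label{dec}
\Big\|\sum_{k=1}^n y_k\Big\|_Y\le D\,\Big\|\Big(\frac{\|y_k\|_Y}{\|x_k\|_X}\Big)_{k=1}^n\Big\|_{s}\,\Big\|\sum_{k=1}^n x_k\Big\|_X
\end{equation}
for all disjoint non-zero $x_k\in X$ and all disjoint non-zero $y_k\in Y$. Let $D_s$ be the least such $D$.

By H\"older's inequality, \eqref{dec} holds if $X$ satisfies a lower $q$-estimate and $Y$ an upper $p$-estimate with $1/p=1/q+1/s$. More precisely, $D_s\le F_s$, where $F_s$ is the infimum, over such $p$ and $q$, of the product of the constants in the two estimates. Cwikel, Nilsson and Schechtman \cite{CNS} proved that this sufficient condition is necessary when $s=\infty$ and $X,Y$ are function lattices. Astashkin and Nilsson \cite[Theorem~2.8]{AN} extended the result to all $s$ and to abstract infinite dimensional Banach lattices. Their tools were the optimal sequence spaces, studied further in \cite{AN2}, and Schep's version \cite{Sch} of Krivine's theorem. Their theorem assumes that the Grobler--Dodds indices satisfy $\delta(Y)\le\sigma(X)$, and it also states the inequality
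\begin{equation}\label{square}
F_s\le D_s^2 .
\end{equation}

The argument in \cite{AN} bounds the lower estimate constant of $X$ for one pair of exponents and the upper estimate constant of $Y$ for another. It gives \eqref{square} in the critical case $1/\delta(Y)=1/\sigma(X)+1/s$, when the two pairs coincide. Otherwise it has a gap (Remark~\ref{gap}), and we shall see that \eqref{square} can fail. Thus it is not clear at the outset whether $F_s$ is bounded by any function of $D_s$.

Our aim is to find the best such function. For $1<s\le\infty$ we prove that
\[
\sup\{F_s(X,Y):\ D_s(X,Y)\le D\}=D^2\qquad\text{for all } D\ge 8^{1-1/s},
\]
where $X$ and $Y$ run over all Banach lattices, of finite or infinite dimension and with arbitrary indices. In this range both estimates hold with constant $D$ for a single pair of exponents. For smaller $D$ the supremum lies between $D^2$ and $D^2+1$, and for $D=1$ it is strictly larger than $D^2$. We do not determine its exact value for $1\le D<8^{1-1/s}$, and we do not claim that the number $8$ is optimal.

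The main step is a dichotomy: for \emph{every} pair of exponents with $1/p=1/q+1/s$, at least one of the two estimates holds with the required constant. Section~\ref{S2} contains the precise statements. In Section~\ref{S3} we reduce the dichotomy to an inequality for two monotone set functions (Theorem~\ref{key}), and in Section~\ref{S4} we deduce the main theorem. Section~\ref{S5} gives the examples. The inequality for set functions is proved in Section~\ref{S6}.

\section{Preliminaries and statements of the main results}\label{S2}

All Banach lattices are real and non-zero, and they may be finite dimensional. Our terminology is that of \cite{LT}. ``Disjoint'' means pairwise disjoint, and all disjoint families are finite. We write $\|\cdot\|_p$ for the norm of $l_p$, $p'$ for the conjugate exponent, $|A|$ for the cardinality of $A$, and $\log$ for the natural logarithm.

\subsection{Relative $s$-decomposability}

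As in \cite{AN}, we use finite sums only.

\begin{definition}
Let $1\le s\le\infty$. We denote by $D_s(X,Y)\in[1,\infty]$ the least $D$ such that \eqref{dec} holds for all $n$, all disjoint non-zero $x_1,\dots,x_n\in X$ and all disjoint non-zero $y_1,\dots,y_n\in Y$. The lattices $X,Y$ are \emph{relatively $s$-decomposable} if $D_s(X,Y)<\infty$. For $s=\infty$ they are called \emph{relatively decomposable}.
\end{definition}

Deleting terms from a disjoint sum does not increase its norm. Hence $D_s(X,Y)\le D$ if and only if
\begin{equation}\label{dec2}
\Big\|\sum_k\lambda_k\|x_k\|_X\,w_k\Big\|_Y\le D\,\|(\lambda_k)\|_s\Big\|\sum_k x_k\Big\|_X
\end{equation}
for all scalars $\lambda_k$, all disjoint $x_k\in X$ and all disjoint $w_k\in Y$ with $\|w_k\|_Y\le1$. Zero vectors are allowed in \eqref{dec2}.

\subsection{Upper and lower estimates and admissible exponents}

Let $M_{[q]}(X)$ and $M^{[p]}(Y)$ be the least constants in $[1,\infty]$ such that
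\begin{align*}
\big\|(\|x_k\|_X)\big\|_q&\le M_{[q]}(X)\Big\|\sum_kx_k\Big\|_X,\\
\Big\|\sum_ky_k\Big\|_Y&\le M^{[p]}(Y)\,\big\|(\|y_k\|_Y)\big\|_p
\end{align*}
for all disjoint families. Their finiteness means that $X$ satisfies a \emph{lower $q$-estimate} and $Y$ an \emph{upper $p$-estimate}, respectively. Always $M_{[\infty]}(X)=M^{[1]}(Y)=1$. Directly from the definitions,
\begin{equation}\label{lp}
M_{[q]}(X)=D_\infty(X,l_q),\qquad M^{[p]}(Y)=D_\infty(l_p,Y).
\end{equation}
The Grobler--Dodds indices are
\[
\sigma(X)=\inf\{q:\ M_{[q]}(X)<\infty\},\qquad \delta(Y)=\sup\{p:\ M^{[p]}(Y)<\infty\}.
\]

\begin{definition}
For a fixed $s$, a pair $(p,q)\in[1,\infty]^2$ is \emph{admissible} if $1/p=1/q+1/s$. We put
\[
F_s(X,Y)=\inf\{M_{[q]}(X)M^{[p]}(Y):\ (p,q)\text{ is admissible}\}.
\]
\end{definition}

Admissible pairs are parametrized by $1/q\in[0,1/s']$. For each of them H\"older's inequality gives
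\begin{equation}\label{easy}
D_s(X,Y)\le M_{[q]}(X)M^{[p]}(Y).
\end{equation}
If $s=1$, the only admissible pair is $(1,\infty)$, and $D_1=F_1=1$ for all lattices. We therefore assume that $s>1$.

\subsection{The main result and its sharpness}

For $1\le D<\infty$ put
\[
C_s(D)=\begin{cases} D,& D\ge 8^{1/s'},\\ (D^{2s'}+1)^{1/(2s')},& D<8^{1/s'}.\end{cases}
\]
Since $s'\ge1$, we have $C_s(D)^2\le D^2+1$.

\begin{theorem}\label{main}
Let $X$ and $Y$ be arbitrary Banach lattices and let $1<s\le\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X,Y$ are relatively $s$-decomposable;
\item[(ii)] for some admissible pair $(p,q)$, $X$ satisfies a lower $q$-estimate and $Y$ an upper $p$-estimate;
\item[(iii)] for some admissible pair $(p,q)$, both $X,l_q$ and $l_p,Y$ are relatively decomposable.
\end{enumerate}
More precisely, if $D_s(X,Y)\le D<\infty$, then
\begin{enumerate}
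\item[(a)] $\min\{M_{[q]}(X),M^{[p]}(Y)\}\le C_s(D)$ for every admissible pair;
\item[(b)] $\max\{M_{[q]}(X),M^{[p]}(Y)\}\le C_s(D)$ for some admissible pair.
\end{enumerate}
In particular,
\[
D_s(X,Y)\le F_s(X,Y)\le D_s(X,Y)^2\qquad\text{if } D_s(X,Y)\ge 8^{1/s'},
\]
and $F_s(X,Y)\le D_s(X,Y)^2+1$ in all cases.
\end{theorem}

The equivalence of (i)--(iii) is due to \cite{CNS,AN}, and we obtain a new proof of it. The new assertions are the quantitative ones. The next theorem shows that the bound $D^2$, and hence the bound $D$ in (b), cannot be lowered, and that the restriction on $D$ cannot be dropped.

\begin{theorem}\label{sharp}
Let $1<s\le\infty$.
\begin{enumerate}
\item[(a)] For every $D\ge1$,
\[
D^2\le\sup\{F_s(X,Y):\ D_s(X,Y)\le D\}\le C_s(D)^2 .
\]
If $D\ge8^{1/s'}$, the supremum equals $D^2$, and it does not change when restricted to infinite dimensional lattices with $\delta(Y)\le\sigma(X)$.
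\item[(b)] There are infinite dimensional Banach lattices $X,Y$ such that $D_s(X,Y)=1<F_s(X,Y)$. If $s<\infty$, they can be chosen with $\delta(Y)\le\sigma(X)$.
\end{enumerate}
\end{theorem}

Taking $X=Y$ and $s=\infty$ in Theorem~\ref{main}(b), we get a quantitative form of the characterizations of $l_p$ and $L_p$ due to Bohnenblust, Zippin and Tzafriri (see \cite{Zi} and \cite[Section~1.b]{LT}). Its interest lies in the finite dimensional case, since in infinite dimensions it follows from Krivine's theorem.

\begin{corollary}
Let $X$ be a Banach lattice with $D_\infty(X,X)\le D$, where $8\le D<\infty$. Then there is $p\in[1,\infty]$ such that all disjoint $x_k\in X$ satisfy
\[
D^{-1}\big\|(\|x_k\|_X)\big\|_p\le\Big\|\sum_kx_k\Big\|_X\le D\,\big\|(\|x_k\|_X)\big\|_p .
\]
\end{corollary}

\section{Pairs of capacities}\label{S3}

We shall use only the norms of the subsums of one disjoint family in $X$, together with the corresponding dual quantities for $Y$. These are recorded by two set functions.

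\subsection{Definitions and the key estimate}

\begin{definition}
A \emph{capacity} on a non-empty finite set $I$ is a function $\varphi:2^I\to[0,1]$ which is non-decreasing with respect to inclusion, vanishes exactly at $\emptyset$, and satisfies $\varphi(I)=1$. For $0<\alpha<1$ we put
\[
N_\alpha(\varphi)=\Big(\sum_{i\in I}\varphi(\{i\})^{1/\alpha}\Big)^{\alpha}.
\]
Let $d\ge1$. Capacities $\varphi$ on $I$ and $\psi$ on $J$ form a \emph{$d$-pair} if
\begin{equation}\label{pair}
\sum_{k=1}^n\varphi(A_k)\psi(B_k)\le d\,\varphi\Big(\bigcup_{k=1}^nA_k\Big)\psi\Big(\bigcup_{k=1}^nB_k\Big)
\end{equation}
for all $n$, all disjoint $A_1,\dots,A_n\subset I$ and all disjoint $B_1,\dots,B_n\subset J$.
\end{definition}

The proof of the following theorem is postponed to Section~\ref{S6}.

\begin{theorem}\label{key}
Let $\varphi,\psi$ be a $d$-pair, let $\alpha,\beta>0$ with $\alpha+\beta=1$, and put $K=\min\{N_\alpha(\varphi),N_\beta(\psi)\}$. Then
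\begin{enumerate}
\item[(i)] $K\le d$ if $d\ge8$;
\item[(ii)] $K^2\le d^2+1$ for every $d\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Capacities and upper/lower estimates}

The next proposition uses the standard duality between upper and lower estimates; compare \cite[Proposition~1.f.5]{LT}.

\begin{proposition}\label{reduction}
Let $1<s\le\infty$ and $D_s(X,Y)\le D<\infty$. Let $(p,q)$ be admissible, with $p>1$ and $q<\infty$, and put $\alpha=s'/q$, $\beta=s'/p'$, so that $\alpha+\beta=1$. If $L>0$, $M_{[q]}(X)>L$ and $M^{[p]}(Y)>L$, then there is a $D^{s'}$-pair $\varphi,\psi$ with $N_\alpha(\varphi)>L^{s'}$ and $N_\beta(\psi)>L^{s'}$.
\end{proposition}

\begin{proof}
Choose disjoint non-zero $x_i\in X$, $i\in I$, with $\|\sum_ix_i\|_X=1$ and $\|(\|x_i\|_X)\|_q>L$. Write $x_A=\sum_{i\in A}x_i$. Then $\varphi(A)=\|x_A\|_X^{s'}$ is a capacity and $N_\alpha(\varphi)>L^{s'}$.

Next, choose disjoint unit vectors $y_j\in Y$ and scalars $c_j$ such that $y=\sum_jc_jy_j$ satisfies $\|y\|_Y>L\|(c_j)\|_p$. Take $f\in Y^*$ of norm one with $f(y)=\|y\|_Y$. By H\"older's inequality, $\|(f(y_j))\|_{p'}>L$. Let $J=\{j:f(y_j)\ne0\}$. For $B\subset J$ let $h(B)$ be the norm of the restriction of $f$ to $Y_B=\operatorname{span}\{y_j:j\in B\}$. We have $h(\{j\})=|f(y_j)|$ and $h(J)\le1$. Hence $\psi(B)=(h(B)/h(J))^{s'}$ is a capacity on $J$ with $N_\beta(\psi)>L^{s'}$.

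Let $A_k\subset I$ be disjoint with union $A$, and let $B_k\subset J$ be disjoint with union $B$. Choose $w_k\in Y_{B_k}$ with $\|w_k\|_Y\le1$ and $f(w_k)=h(B_k)$. The vectors $w_k$ are disjoint and lie in $Y_B$. So \eqref{dec2} gives, whenever $\|(\lambda_k)\|_s\le1$,
\[
\sum_k\lambda_k\|x_{A_k}\|_X\,h(B_k)=f\Big(\sum_k\lambda_k\|x_{A_k}\|_X\,w_k\Big)\le D\,\|x_A\|_X\,h(B).
\]
Taking the supremum over $(\lambda_k)$, dividing by $h(J)$ and raising to the power $s'$, we obtain \eqref{pair} with $d=D^{s'}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

Let $D_s(X,Y)\le D<\infty$, and put $C=C_s(D)\ge1$ and $d=D^{s'}$. Thus $C^{s'}=d$ if $d\ge8$, and $C^{s'}=\sqrt{d^2+1}$ otherwise.

(a) If $p=1$ or $q=\infty$, one of the two constants equals $1$. For any other admissible pair, suppose that both constants exceed $C$. Proposition~\ref{reduction} gives a $d$-pair with $\min\{N_\alpha(\varphi),N_\beta(\psi)\}>C^{s'}$, contrary to Theorem~\ref{key}.

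(b) For $\theta\in[0,1/s']$ let $(p_\theta,q_\theta)$ be the admissible pair with $1/q_\theta=\theta$, and put
\[
S_X=\{\theta:\ M_{[q_\theta]}(X)\le C\},\qquad S_Y=\{\theta:\ M^{[p_\theta]}(Y)\le C\}.
\]
For a fixed finite sequence $a$, the norm $\|a\|_r$ is a continuous function of $1/r\in[0,1]$. Hence $S_X$ and $S_Y$ are intersections of closed sets, one for each disjoint family, and so they are closed. We have $0\in S_X$ and $1/s'\in S_Y$, and by (a) the two sets cover $[0,1/s']$. Since this interval is connected, they have a common point. This proves (b).

Assertion (b) gives (i)$\Rightarrow$(ii) and the upper bounds for $F_s$. Inequality \eqref{easy} gives (ii)$\Rightarrow$(i) and $D_s\le F_s$. Finally, (ii)$\Leftrightarrow$(iii) follows from \eqref{lp}. \qed

\section{Examples: proof of Theorem \ref{sharp}}\label{S5}

Both examples are built from finite dimensional lattices. The following lemma lets us add infinite dimensional summands to adjust the indices.

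\begin{lemma}\label{sums}
If $D_s(X_i,Y_j)\le D$ for all $i,j\in\{1,2\}$, then
\[
D_s(X_1\oplus_1X_2,\ Y_1\oplus_\infty Y_2)\le D.
\]
\end{lemma}

\begin{proof}
Let $x_k=(x_k^1,x_k^2)$ and $w_k=(w_k^1,w_k^2)$ be as in \eqref{dec2}. For $j=1,2$,
\begin{align*}
\Big\|\sum_k\lambda_k\|x_k\|\,w_k^j\Big\|_{Y_j}
&\le\sum_{i=1}^2\Big\|\sum_k\lambda_k\|x_k^i\|_{X_i}w_k^j\Big\|_{Y_j}\\
&\le D\|(\lambda_k)\|_s\sum_{i=1}^2\Big\|\sum_kx_k^i\Big\|_{X_i}.
\end{align*}
The last sum is $\|\sum_kx_k\|$. It remains to take the maximum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
The upper bound is contained in Theorem~\ref{main}. For the lower bound put $r=s'$ and $d=D^r$. For an integer $N\ge\max\{3,d\}$ let
\[
L=N\lceil\log N\rceil,\qquad R=N+L,\qquad n=N+\lfloor dL\rfloor\ge R .
\]
Let $Y=l_1^N$, and let $X$ be $\mathbb R^n$ with the lattice norm
\[
\|x\|_X=\max\Big\{D\|x\|_\infty,\ \Big(\sum_{i=1}^R(x_i^*)^r\Big)^{1/r}\Big\},
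\]
where $x^*$ is the non-increasing rearrangement of $|x|$.

Every $z\in X$ satisfies $\|z\|_X^r\le(d-1)\|z\|_\infty^r+\|z\|_r^r$. Hence, if $x$ is the sum of at most $N$ disjoint vectors $z_k$, then
\begin{align*}
\sum_k\|z_k\|_X^r&\le d\sum_{i\le N}(x_i^*)^r+\sum_{N<i\le n}(x_i^*)^r\\
&\le d\sum_{i\le N}(x_i^*)^r+\frac{n-N}{R-N}\sum_{N<i\le R}(x_i^*)^r\le d\,\|x\|_X^r .
\end{align*}
A disjoint family in $Y$ has at most $N$ non-zero members. So the triangle inequality and H\"older's inequality give \eqref{dec2}, that is, $D_s(X,Y)\le D$.

Every admissible pair has the form $1/p=1-\eta$, $1/q=1/r-\eta$ with $0\le\eta\le1/r$. Testing on the coordinate vectors, and using $R\ge d$, we find
\[
M^{[p]}(Y)\ge N^\eta,\qquad M_{[q]}(X)\ge D(n/R)^{1/r}n^{-\eta}.
\]
Let $\gamma=\log N/\log n\le1$. Since $M_{[q]}(X)\ge M_{[q]}(X)^\gamma$ and $n^{\gamma}=N$, it follows that
\[
F_s(X,Y)\ge\big(D(n/R)^{1/r}\big)^\gamma .
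\]
As $N\to\infty$, we have $n/R\to d$ and $\gamma\to1$, so the right-hand side tends to $D^2$.

Now let $D\ge8^{1/s'}$. By Theorem~\ref{main}(b) there is an admissible pair with $M_{[q]}(X)\le D$ and $M^{[p]}(Y)\le D$. Put $\widetilde X=X\oplus_1l_q$ and $\widetilde Y=Y\oplus_\infty l_p$. By \eqref{easy} and Lemma~\ref{sums}, $D_s(\widetilde X,\widetilde Y)\le D$. Moreover, $F_s(\widetilde X,\widetilde Y)\ge F_s(X,Y)$ and $\delta(\widetilde Y)\le p\le q\le\sigma(\widetilde X)$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Choose an admissible pair $(p_0,q_0)$ with $q_0<\infty$. If $s<\infty$, choose it so that also $q_0\ge s$. Fix $c$ with $2^{-1/q_0}<c<1$, and let $E$ and $G$ be $\mathbb R^2$ with the norms
\[
\|x\|_E=\max\{\|x\|_\infty,\ c\|x\|_{q_0}\},\qquad \|y\|_G=\max\{\|y\|_s,\ c\|y\|_{p_0}\}.
\]
Both norms are symmetric, and the coordinate vectors have norm one. By H\"older's inequality, $\|\lambda x\|_G\le\|\lambda\|_s\|x\|_E$ for the coordinatewise product. Two disjoint non-zero vectors in $\mathbb R^2$ are multiples of the two coordinate vectors, so $D_s(E,G)=1$. Similarly, $\|\cdot\|_G\le\|\cdot\|_{p_0}$ gives $M^{[p_0]}(G)=1$.

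Put $X=E\oplus_1l_{q_0}$ and $Y=G\oplus_\infty l_s$. Inequality \eqref{easy} for the pair $(p_0,q_0)$ gives $D_s(l_{q_0},G)=1$. For the pair $(s,\infty)$ it gives $D_s(E,l_s)=D_s(l_{q_0},l_s)=1$. Thus $D_s(X,Y)=1$ by Lemma~\ref{sums}. If $s<\infty$, then $\delta(Y)\le s\le q_0\le\sigma(X)$.

Let $b=(c^{-q_0}-1)^{1/q_0}\in(0,1)$, so that $\|(1,b)\|_E=1$. For every admissible pair, the vectors $(1,b)\in E$ and $(1,1)\in G$ show that
\[
M_{[q]}(X)\ge\|(1,b)\|_q,\qquad M^{[p]}(Y)\ge c\,2^{1/p_0-1/p}=c\,2^{1/q_0-1/q}.
\]
The first bound exceeds $1$ if $q<\infty$, and the second exceeds $1$ if $q=\infty$. The larger of the two is a continuous function of $1/q\in[0,1/s']$, so its minimum exceeds $1$. Both constants are at least $1$, and therefore $F_s(X,Y)>1$.
\end{proof}

\begin{remark}\label{gap}
For $1<s<\infty$ this example contradicts the inequality $F_s\le D_s^2$ in \cite[Theorem~2.8]{AN}. (All references to \cite{AN} are to the arXiv version.) In the non-critical case, the proof there defines $p_1,q_1$ by
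\[
\frac1{p_1}=\frac1{\sigma(X)}+\frac1s,\qquad \frac1{\delta(Y)}=\frac1{q_1}+\frac1s,
\]
and shows that $M_{[q_1]}(X)$ and $M^{[p_1]}(Y)$ are at most $D_s$. It then uses $p<p_1$ and $q>q_1$ for an admissible pair with $p<\delta(Y)$ and $q>\sigma(X)$. However, such a pair satisfies $p>p_1$ and $q<q_1$. This affects neither the qualitative equivalence in \cite{AN} nor the critical case.
\end{remark}

\section{The proof of Theorem \ref{key}}\label{S6}

Let $\varphi,\psi,d,\alpha,\beta,K$ be as in the theorem. The numbers
\[
\mu_i=\big(\varphi(\{i\})/N_\alpha(\varphi)\big)^{1/\alpha},\qquad \nu_j=\big(\psi(\{j\})/N_\beta(\psi)\big)^{1/\beta}
\]
are positive and define probability measures $\mu$ on $I$ and $\nu$ on $J$. They satisfy
\begin{equation}\label{atoms}
K\mu_i^\alpha\le\varphi(\{i\})\le1,\qquad K\nu_j^\beta\le\psi(\{j\})\le1 .
\end{equation}
Only \eqref{pair} and \eqref{atoms} will be used. These assumptions are symmetric under the exchange of $(\varphi,\mu,\alpha)$ and $(\psi,\nu,\beta)$. In both parts we apply \eqref{pair} to families in which, for each $k$, at least one of the sets $A_k,B_k$ is a singleton.

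\subsection{The exact bound}

Throughout this subsection we assume, for a contradiction, that $K>d\ge8$. We first truncate the capacities:
\[
\varphi_0(A)=\min\{\varphi(A),K\mu(A)^\alpha\},\qquad \psi_0(B)=\min\{\psi(B),K\nu(B)^\beta\}.
\]
These functions are non-decreasing and bounded by $1$. By \eqref{atoms}, $\varphi_0(\{i\})=K\mu_i^\alpha$ and $\psi_0(\{j\})=K\nu_j^\beta$.

\begin{lemma}\label{trunc}
If $A_k$ are disjoint subsets of a set $A\subset I$ and $B_k$ are disjoint subsets of $J$, then
\[
\sum_k\varphi_0(A_k)\psi_0(B_k)\le\min\{K,|A|\}\,\varphi_0(A).
\]
\end{lemma}

\begin{proof}
By \eqref{pair}, the sum is at most $K\varphi(A)$. By H\"older's inequality, it is also at most
\[
K^2\sum_k\mu(A_k)^\alpha\nu(B_k)^\beta\le K^2\mu(A)^\alpha .
\]
Hence it is at most $K\varphi_0(A)$. Finally, it has at most $|A|$ non-zero terms, and none of them exceeds $\varphi_0(A)$.
\end{proof}

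Enumerate $I$ and $J$ by consecutive integers starting from $1$, so that $(\mu_i)$ and $(\nu_j)$ are non-increasing. Put
\[
a_i=\sum_{l\le i}\mu_l,\quad b_j=\sum_{l\le j}\nu_l,\quad P_i=(a_{i-1},a_i),\quad Q_j=(b_{j-1},b_j),
\]
with $a_0=b_0=0$. We regard these subintervals of $(0,1)$ also as arcs of the circle $\mathbb T=\mathbb R/\mathbb Z$. For $u\in\mathbb T$ and $0<t<1$ let $\Gamma(u,t)$ be the open arc from $u$ to $u+t$, and define
\begin{align*}
A(u,t)&=\{i:P_i\subset\Gamma(u,t)\},& \Phi(u,t)&=t^{-\alpha}\varphi_0(A(u,t)),\\
B(u,t)&=\{j:Q_j\subset\Gamma(u,t)\},& \Psi(u,t)&=t^{-\beta}\psi_0(B(u,t)).
\end{align*}
Since $\mu(A(u,t))\le t$ and $\nu(B(u,t))\le t$, we have
\begin{equation}\label{bounded}
\Phi(u,t)\le\min\{K,t^{-\alpha}\},\qquad \Psi(u,t)\le\min\{K,t^{-\beta}\}.
\end{equation}
Both functions are Borel and vanish for all sufficiently small $t$. Hence they are integrable with respect to $du\,dt/t$.

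We now lay a scaled copy of the partition $(Q_j)$ over the arc $\Gamma(u,t)$, using the bijection
\[
\tau:(0,1)\to\Gamma(u,t),\qquad \tau(v)=u+tv .
\]
For $i\in A(u,t)$ define $v_i=v_i(u,t)\in[0,1-\mu_i/t]$ by $\tau^{-1}(P_i)=(v_i,v_i+\mu_i/t)$.

\begin{lemma}\label{overlay}
If $t$ differs from all the numbers $\mu_i$ and $\mu_i/\nu_j$, then
\begin{multline}\label{point}
\sum_{j\in J}\nu_j\,\Phi(u+tb_{j-1},t\nu_j)+\sum_{i\in A(u,t)}\frac{\mu_i}{t}\,\Psi\Big(v_i,\frac{\mu_i}{t}\Big)\\
\le\min\Big\{1,\frac{|A(u,t)|}{K}\Big\}\Phi(u,t).
\end{multline}
\end{lemma}

\begin{proof}
For $j\in J$ and $i\in A(u,t)$ put
\begin{align*}
A_j&=\{l\in I:P_l\subset\tau(Q_j)\}=A(u+tb_{j-1},t\nu_j),\\
B_i&=\{l\in J:\tau(Q_l)\subset P_i\}=B(v_i,\mu_i/t).
\end{align*}
Consider the pairs $(A_j,\{j\})$ with $A_j\ne\emptyset$, together with the pairs $(\{i\},B_i)$ with $B_i\ne\emptyset$. Their first components are subsets of $A(u,t)$.

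The sets $A_j$ are disjoint, and so are the sets $B_i$. If $i\in A_j$ and $B_i$ contains some $l$, then $\tau(Q_l)\subset P_i\subset\tau(Q_j)$. This forces $l=j$ and $\mu_i=t\nu_j$, which is excluded. In the same way, $j\in B_i$ implies $A_j=\emptyset$. Thus the first components of our pairs are disjoint, and so are the second components. Lemma~\ref{trunc} gives
\[
\sum_j\varphi_0(A_j)K\nu_j^\beta+\sum_{i\in A(u,t)}K\mu_i^\alpha\psi_0(B_i)\le\min\{K,|A(u,t)|\}\,t^\alpha\Phi(u,t).
\]
Here $\varphi_0(A_j)=(t\nu_j)^\alpha\Phi(u+tb_{j-1},t\nu_j)$ and $\psi_0(B_i)=(\mu_i/t)^\beta\Psi(v_i,\mu_i/t)$. Dividing by $Kt^\alpha$ and using $\alpha+\beta=1$, we obtain \eqref{point}.
\end{proof}

When \eqref{point} and its symmetric counterpart are integrated and added, the main terms cancel. On a logarithmic scale this cancellation corresponds to the known invariant measure of an oscillating random walk (see \cite{Ke,Vy}), but we verify it directly. What remains is a comparison between the quantities
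\begin{align*}
\mathcal G_\varphi&=\int_0^1\!\!\int_{\mathbb T}\Big(1-\frac{|A(u,t)|}{K}\Big)_+\Phi(u,t)\,du\,\frac{dt}{t},\\
\mathcal G_\psi&=\int_0^1\!\!\int_{\mathbb T}\Big(1-\frac{|B(u,t)|}{K}\Big)_+\Psi(u,t)\,du\,\frac{dt}{t}
\end{align*}
and the contribution of the arcs that pass through $0$.

\begin{lemma}\label{upper}
$\mathcal G_\varphi+\mathcal G_\psi\le3+\log K$.
\end{lemma}

\begin{proof}
Put $f(t)=\int_{\mathbb T}\Phi(u,t)\,du$, $g(t)=\int_{\mathbb T}\Psi(u,t)\,du$ and
\[
\mathcal E(\gamma)=\int_0^1\min\{K,r^{-\gamma}\}\,dr .
\]
We integrate \eqref{point} with respect to $du\,dt/t$. By translation invariance on $\mathbb T$ and the substitution $r=t\nu_j$, the $j$-th term of the first sum contributes $\nu_j\int_0^{\nu_j}f(r)\,dr/r$.

For the second sum, fix $i$. Only $t>\mu_i$ contributes. For such $t$, we have $i\in A(u,t)$ exactly when $u=a_{i-1}-tv$ in $\mathbb T$ for some $v\in[0,1-\mu_i/t]$, and then $v_i=v$. Substituting $v$ for $u$, and then $r=\mu_i/t$ for $t$, we see that the $i$-th term contributes
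\[
\mu_i\int_{\mu_i}^1\!\int_0^{1-\mu_i/t}\Psi\Big(v,\frac{\mu_i}{t}\Big)dv\,\frac{dt}{t}
=\mu_i\int_{\mu_i}^1\!\int_0^{1-r}\Psi(v,r)\,dv\,\frac{dr}{r}.
\]
By \eqref{bounded}, the last inner integral is at least $g(r)-r\min\{K,r^{-\beta}\}$. Since $\sum_i\mu_i=1$, we arrive at
\[
\sum_j\nu_j\int_0^{\nu_j}f\,\frac{dr}{r}+\sum_i\mu_i\int_{\mu_i}^1g\,\frac{dr}{r}-\mathcal E(\beta)\le\int_0^1f\,\frac{dr}{r}-\mathcal G_\varphi .
\]
By symmetry,
\[
\sum_i\mu_i\int_0^{\mu_i}g\,\frac{dr}{r}+\sum_j\nu_j\int_{\nu_j}^1f\,\frac{dr}{r}-\mathcal E(\alpha)\le\int_0^1g\,\frac{dr}{r}-\mathcal G_\psi .
\]
When we add these inequalities, all the integrals of $f$ and $g$ cancel. Hence $\mathcal G_\varphi+\mathcal G_\psi\le\mathcal E(\alpha)+\mathcal E(\beta)$. The function $\mathcal E$ is non-decreasing, and one of $\alpha,\beta$ is at most $1/2$. Therefore
\[
\mathcal E(\alpha)+\mathcal E(\beta)\le\mathcal E(1/2)+\mathcal E(1)\le2+(1+\log K).\qedhere
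\]
\end{proof}

On the other hand, the arcs that contain only one or two intervals of a partition give a contribution of order $K$.

\begin{lemma}\label{lower}
We have
\[
\mathcal G_\varphi+\mathcal G_\psi\ge H(K):=\frac{(K-1)(K-2)}{\sqrt2\,K}+\frac{2(K-2)(K-3)}{3\sqrt3\,K}.
\]
\end{lemma}

\begin{proof}
Let $n\in\{1,2\}$ and $2\le i\le|I|-n$. Consider the region of those $(u,t)$ for which
\[
\Gamma(u,t)=(a_{i-1}-y,\ a_{i+n-1}+z),\qquad 0<y<\mu_i,\quad 0<z<\mu_{i+n}.
\]
Since $\mu_i\le\mu_{i-1}$, on this region $A(u,t)=\{i,\dots,i+n-1\}$. In particular, different pairs $(n,i)$ give disjoint regions, and $\Phi(u,t)\ge K\mu_i^\alpha t^{-\alpha}$. We have $du\,dt=dy\,dz$, so the region has area $\mu_i\mu_{i+n}$. Since $t\le n\mu_i+y+z$, the mean value of $t$ over it is at most $(n+1)\mu_i$. By Jensen's inequality for the convex decreasing function $t^{-1-\alpha}$, the region contributes to $\mathcal G_\varphi$ at least
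\[
\Big(1-\frac nK\Big)K\mu_i^\alpha\cdot\mu_i\mu_{i+n}\big((n+1)\mu_i\big)^{-1-\alpha}=\frac{(K-n)\,\mu_{i+n}}{(n+1)^{1+\alpha}}.
\]
By \eqref{atoms}, all $\mu_l\le1/K$. Hence $\sum_{l\ge n+2}\mu_l\ge1-(n+1)/K$, and summation over $i$ and $n$ gives
\[
\mathcal G_\varphi\ge\sum_{n=1}^2\frac{(K-n)(K-n-1)}{K\,(n+1)^{1+\alpha}}.
\]
The same holds for $\mathcal G_\psi$ with $\beta$ in place of $\alpha$. To finish, add the two bounds and use $(n+1)^{-\alpha}+(n+1)^{-\beta}\ge2(n+1)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(i)]
If $K>d\ge8$, Lemmas~\ref{upper} and \ref{lower} give $H(K)\le3+\log K$. But
\[
H(8)=\frac{21}{4\sqrt2}+\frac{5}{2\sqrt3}>5.15>3+\log8,
\]
and $H'(x)\ge(1-2x^{-2})/\sqrt2>1/x$ for $x\ge8$. So $H(K)>3+\log K$, a contradiction.
\end{proof}

\subsection{The bound for all constants}

We return to the original capacities and to an arbitrary $d\ge1$. Assertion (ii) is trivial if $K\le\sqrt2$, so we assume $K>\sqrt2$.

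Choose a non-empty $I_0\subset I$ that minimizes $\varphi(A)/\mu(A)^\alpha$. The minimum $\kappa$ lies in $(0,1]$. Replace $I$, $\varphi$, $\mu$ by $I_0$, $\varphi/\varphi(I_0)$, $\mu/\mu(I_0)$. This divides each ratio $\varphi(A)/\mu(A)^\alpha$ by $\kappa$, and it preserves \eqref{pair} and \eqref{atoms} with the same $d$ and $K$. Doing the same for $\psi$, we may assume that
\begin{equation}\label{minimal}
\varphi(A)\ge\mu(A)^\alpha,\qquad\psi(B)\ge\nu(B)^\beta\qquad(A\subset I,\ B\subset J).
\end{equation}
Put $\rho=1-\frac25K^{-2}$ and $\Delta=K^{-4}$. Note that $K^{-1/\alpha-1/\beta}\le\Delta$.

\begin{lemma}\label{means}
If $t>0$ and $|u-t|\le t/K$, then $t^\alpha u^\beta\ge\rho\,(\alpha t+\beta u)$.
\end{lemma}

\begin{proof}
The function $\chi(v)=\log(\alpha+\beta e^v)-\beta v$ satisfies $\chi(0)=\chi'(0)=0$ and $\chi''\le1/4$. Hence $\chi(v)\le v^2/8$, which is Hoeffding's estimate \cite{Ho}. Take $v=\log(u/t)$. The function $-w^{-1}\log(1-w)$ increases on $(0,1)$, and its value at $w=2^{-1/2}$ is $\sqrt2\log(2+\sqrt2)<7/4$. Therefore $|v|\le-\log(1-1/K)\le7/(4K)$, and
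\[
\frac{t^\alpha u^\beta}{\alpha t+\beta u}=e^{-\chi(v)}\ge1-\frac{49}{128}K^{-2}\ge\rho.\qedhere
\]
\end{proof}

For $A\subset I$ and $B\subset J$ let $V(A,B)$ be the maximum of $\sum_k\varphi(A_k)\psi(B_k)$ over disjoint $A_k\subset A$ and disjoint $B_k\subset B$. We estimate it from below by a greedy matching that keeps the masses spent on the two sides nearly equal.

\begin{lemma}\label{greedy}
If real numbers $a\le\mu(A)$ and $b\le\nu(B)$ satisfy $a-b\in[-\alpha\Delta,\beta\Delta]$, then
\[
V(A,B)\ge K\rho\,(\alpha a+\beta b-\alpha\beta\Delta).
\]
\end{lemma}

\begin{proof}
The condition on $a-b$ is symmetric under the exchange of the two sides, and it gives $\alpha a+\beta b-\alpha\beta\Delta\le\min\{a,b\}$. So the assertion is trivial if $\min\{a,b\}\le0$, and in particular if $A$ or $B$ is empty. We use induction on $|A|+|B|$ and assume $a,b>0$.

Let $t$ be the largest of the numbers $\mu_i$ ($i\in A$) and $\nu_j$ ($j\in B$). By symmetry we may assume that $t=\mu_i$ for some $i\in A$. If $b\le t$, then \eqref{atoms} and \eqref{minimal} give
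\[
V(A,B)\ge\varphi(\{i\})\psi(B)\ge Kt^\alpha b^\beta\ge Kb,
\]
which suffices. Let $b>t$. We claim that there are $B_0\subset B$ and $u\ge\nu(B_0)$ such that
\begin{equation}\label{step}
\varphi(\{i\})\psi(B_0)\ge K\rho\,(\alpha t+\beta u),\qquad a-b+u-t\in[-\alpha\Delta,\beta\Delta].
\end{equation}
Given this, we apply the induction hypothesis to $A\setminus\{i\}$, $B\setminus B_0$ and the numbers $a-t$, $b-u$. The assertion then follows from
\[
V(A,B)\ge\varphi(\{i\})\psi(B_0)+V(A\setminus\{i\},B\setminus B_0).
\]

If $\nu_j\ge K^{-1/\beta}t$ for some $j\in B$, take $B_0=\{j\}$ and $u=t\ge\nu_j$. Then $\varphi(\{i\})\psi(B_0)\ge K^2t^\alpha\nu_j^\beta\ge Kt$, and \eqref{step} holds.

Otherwise every $j\in B$ satisfies $\nu_j<K^{-1/\beta}t\le\min\{t/K,\Delta\}$, because $t\le K^{-1/\alpha}$. Since $\nu(B)>t$, there are sets $B'\subset B''\subset B$ that differ by one point and satisfy $\nu(B')\le t<\nu(B'')$. The two numbers
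\[
a-b+\nu(B')-t,\qquad a-b+\nu(B'')-t
\]
enclose $a-b$ and differ by less than $\Delta$. Hence one of them lies in the interval $[-\alpha\Delta,\beta\Delta]$, which has length $\Delta$ and contains $a-b$. Let $B_0$ be the corresponding set and $u=\nu(B_0)$. Then $|u-t|\le t/K$ and $\varphi(\{i\})\psi(B_0)\ge Kt^\alpha u^\beta$. So \eqref{step} follows from Lemma~\ref{means}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}(ii)]
Put $z=K^{-2}<1/2$. By \eqref{pair} and Lemma~\ref{greedy} with $a=b=1$,
\[
d\ge V(I,J)\ge K\Big(1-\frac{2z}{5}\Big)\Big(1-\frac{z^2}{4}\Big).
\]
Since $\frac z2\big(1-\frac{4z}5\big)\le\frac5{32}<\frac15$, squaring gives
\[
d^2\ge K^2\Big(1-\frac{4z}{5}\Big)\Big(1-\frac{z^2}{2}\Big)\ge K^2(1-z)=K^2-1.\qedhere
\]
\end{proof}

\end{document}
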